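# Quasi-normal modes and shadows of scale-dependent regular black holes beyond the eikonal limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the quasi-normal spectrum of a static, spherically symmetric black hole is fixed by the image of a thin accretion disk. On the quasi-normal side, we obtain the scalar and Dirac frequencies through second order beyond the eikonal limit, with a proved remainder. For the scale-dependent regular black hole these expressions are exact in the running parameter $\epsilon$, up to extremality, and they correct the published ones. On the imaging side, we show that the departure of the photon rings from self-similarity defines a third source-independent number, next to the shadow radius and the Lyapunov exponent. It gives the splitting of the overtones and a sharp lower bound on the first correction to the Dirac frequencies. We then find the exact reach of the correspondence. Let $\Theta$ be the angle swept by the critical ray over the radial range of the disk, and $\iota$ the inclination. If $\Theta+2\iota\ge\pi$, the image determines the large-multipole expansion to all orders, whatever the emission profile. If $\Theta+2\iota<\pi$, there are black holes with exactly the same image whose frequencies differ already at the first correction. For a face-on disk, the criterion is that consecutive photon rings overlap.

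## I. INTRODUCTION

Regular black holes replace the central singularity of general relativity by a smooth core, usually as a model of quantum corrections. The core is hidden, so such a proposal must be tested through the changes it brings to the exterior. The scale-dependent black hole of Ref. [1], a member of the Fan–Wang family [2], is a convenient example because a single parameter $\epsilon$ controls these changes.

Quasi-normal modes (QNMs) and images both probe the exterior, and they are related. In the eikonal limit, the shadow radius fixes the real part of a test-field frequency, and the Lyapunov exponent of the photon sphere then fixes its imaginary part [3–5]. Koch, Olmo, Riahinia, Rincón and Rubiera-Garcia [6] tested this correspondence on the scale-dependent black hole. They also gave analytic frequencies beyond the eikonal limit, truncated at order $\epsilon^3$ for the scalar field and at order $\epsilon$ for the Dirac field.

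Later work has covered many other metrics [7,8], but the correspondence itself still involves the same two numbers. Pedrotti and Calzà [9] met this limitation when relating shadows to grey-body factors. The next order requires ${\rm Re}(\omega_0-\omega_1)$, which the eikonal correspondence sets to zero.

The aim of this work is to carry the correspondence as far as it can go. We obtain:

i) analytic frequencies through second order beyond the eikonal limit, exact in $\epsilon$ [Eq. (12)];

ii) the overtone splitting, and a sharp bound on the first correction, in terms of photon ring radii alone [Eqs. (20) and (21)];

iii) a necessary and sufficient condition for the image to determine the whole large-multipole expansion (Sec. V).

Item iii) is the main result. To our knowledge, items ii) and iii) and the closed forms in item i) are new.

Several ingredients are known. Formal expansions in the inverse multipole number were developed in Refs. [10–12], and their dependence on the metric near the photon sphere was studied in Ref. [13]. Barrier-top resonances were treated rigorously in Refs. [14,15]. The logarithmic deflection law is derived in Ref. [16], its higher terms for Schwarzschild in Ref. [17], and its semiclassical link with QNMs in Ref. [18]. Gaps and overlaps between photon rings were analyzed in Ref. [19], and distinct metrics with equal shadows in Ref. [20]. Abel inversion of a known deflection function is classical; see Ref. [21] for a recent application to metrics. We also borrow an observation of Colin de Verdière and Guillemin [22]: classical normal-form data miss the asymmetry of a one-dimensional potential, while quantum corrections detect it.

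The paper is organized as follows. Sec. II introduces the geometries. Sec. III derives the frequencies and Sec. IV the photon ring law. Sec. V establishes the correspondence and its limits, and Sec. VI concludes. Appendix A proves that our expansions describe true QNMs.

## II. BACKGROUND AND FORMALISM

### A. The barrier profile

We set $G_0=c=1$ and consider

$$ds^2=-A\,dt^2+A^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad U\equiv A/r^2 .$$

We call the metric *admissible* if:

i) $A$ is smooth and positive for $r>r_h>0$;

ii) $A$ is analytic at $r_h$, where it has a simple or double zero, and analytic in $1/r$ at infinity, where $A\to1$;

iii) $U$ has a single critical point $r_{ps}>r_h$, which is a nondegenerate maximum.

With $u=1/r$ and $A_{ps}=A(r_{ps})$, define

$$\Omega=\frac1{b_c}=\sqrt{U(r_{ps})},\qquad \mu^2=-\frac12\frac{d^2U}{du^2}\Big|_{r_{ps}},\qquad \gamma=\pi\mu,\qquad\lambda=\mu\Omega .$$

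Here $b_c$ is the critical impact parameter, and $\gamma$ and $\lambda$ are the Lyapunov exponents per half-turn and per unit time.

We introduce a smooth radial coordinate $y\in(-1,1)$, increasing outwards, and a positive function $p$ by

$$U=\Omega^2(1-y^2),\qquad p(y)=-\frac{\mu}{\Omega}\frac{du}{dy}=1+\alpha y+\beta y^2+p_3y^3+p_4y^4+\cdots .\tag{1}$$

The horizon, the photon sphere and infinity lie at $y=-1,0,1$. The coefficient $\alpha$ measures the asymmetry of the barrier. The profile $p$ is integrable, and it returns the metric through

$$\frac1r=\frac{\Omega}{\mu}\int_y^1p\,dy',\qquad A=\Omega^2r^2(1-y^2).\tag{2}$$

We write $[f]_m$ for the coefficient of $y^m$ in the Taylor series of $f$ at $y=0$. For instance, $[1/p]_2=\alpha^2-\beta$.

### B. Scale-dependent regular black hole

The metric of Refs. [1,6] is

$$A=1-\frac{2Mr^2}{(r+l)^3},\qquad l=\frac{M^2\epsilon}{6}.$$

In the variable $z=l/(r+l)$, horizons satisfy $l/M=2z(1-z)^2$. They exist for $M\epsilon\le16/9$, and the exterior lies within $z<1/3$.

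Critical points of $U$ satisfy $l/M=3z(1-z)^3$. The right side increases on $[0,1/4]$ and then decreases to $8/27$ at $z=1/3$. Since $l/M\le 8/27$, there is exactly one exterior critical point, and it has $z<1/4$. From now on $z$ denotes this root:

$$M\epsilon=18z(1-z)^3,\qquad r_{ps}=3M(1-z)^4,\qquad A_{ps}=\frac{1-3z}{3(1-z)},\qquad b_c=\frac{r_{ps}}{\sqrt{A_{ps}}}.\tag{3}$$

With $v=1-r_{ps}/r$ one has

$$r_{ps}^2U=(1-v)^2-\frac{2(1-v)^3}{3(1-z)(1-zv)^3}=A_{ps}-\mu^2v^2F(v).$$

Expanding in $v$ gives $F=1-e_1v-e_2v^2-e_3v^3-e_4v^4-\cdots$, with

$$\begin{aligned}
\mu^2&=1-4z,\qquad e_1=\frac{2(1-8z+10z^2)}{3\mu^2},\qquad e_2=\frac{2z(1-5z+5z^2)}{\mu^2},\\
e_3&=\frac{2z^2(2-8z+7z^2)}{\mu^2},\qquad e_4=\frac{2z^3(10-35z+28z^2)}{3\mu^2}.
\end{aligned}\tag{4}$$

As $\mu^2>0$, the metric is admissible for all $0\le M\epsilon\le16/9$.

Put $\rho=A_{ps}/\mu^2$. Then $\sqrt\rho\,y=v\sqrt F$ and $p=\rho^{-1/2}dv/dy$. By Lagrange inversion, for any smooth $f$, the number $[pf]_m$ is $\rho^{m/2}$ times the coefficient of $v^m$ in $fF^{-(m+1)/2}$. Therefore

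$$\begin{aligned}
\alpha&=\sqrt\rho\,e_1,\qquad \beta=\rho\left(\tfrac32e_2+\tfrac{15}8e_1^2\right),\qquad p_3=\rho^{3/2}\left(2e_3+6e_1e_2+4e_1^3\right),\\
p_4&=\rho^2\left(\tfrac52e_4+\tfrac{35}4e_1e_3+\tfrac{35}8e_2^2+\tfrac{315}{16}e_1^2e_2+\tfrac{1155}{128}e_1^4\right),\\
[1/p]_4&=-\rho^2\left(\tfrac52e_4+\tfrac{19}4e_1e_3+\tfrac{17}8e_2^2+\tfrac{105}{16}e_1^2e_2+\tfrac{273}{128}e_1^4\right).
\end{aligned}\tag{5}$$

The last line uses $[1/p]_4=-p_4+2\alpha p_3+\beta^2-3\alpha^2\beta+\alpha^4$.

## III. QUASINORMAL MODES

### A. Scalar and Dirac fields

Let $x$ be the tortoise coordinate, $dx=dr/A$, with origin at $r_{ps}$. Massless test fields obey [6]

$$\psi_{xx}+\left(\omega^2-\kappa^2U-\kappa V_1-V_2\right)\psi=0,\tag{6}$$

with the following data.

i) Scalar field: $\kappa=\ell+\frac12$, $V_1=0$ and $V_2=Ug$, where $g=r\,dA/dr-\frac14$.

ii) Dirac field: $\kappa=\xi=1,2,\dots$, $V_1=\partial_x\sqrt U$ and $V_2=0$.

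By admissibility, the potentials extend holomorphically to sectors around both ends of the $x$ axis and tend to zero there. As usual, the conditions $\psi\sim e^{\pm i\omega x}$ at $x\to\pm\infty$ are imposed by requiring decay along rays that leave the axis at a small positive angle.

We now put

$$X=\lambda x,\qquad k=\frac\kappa\mu,\qquad \delta=1-\Big(\frac{b_c\omega}{\kappa}\Big)^2,\qquad w=\frac{dX}{dy}=\frac{p}{1-y^2}.$$

Equation (6) becomes $\psi_{XX}+q\psi=0$, where

$$q=k^2(y^2-\delta)-kv_1-v_2 .\tag{7}$$

The Dirac field has $v_1=\partial_X\sqrt{1-y^2}$, so that $wv_1^2=y^2/p$. The scalar field has $wv_2=pg/\mu^2$.

### B. Method: the quantization condition

Appendix A proves the following for every admissible metric. Fix an integer $n_0\geq0$. For large $\kappa$, the region $|b_c\omega-\kappa|<\mu(n_0+1)$ contains exactly $n_0+1$ QNMs, $\omega_0,\dots,\omega_{n_0}$. Each has a complete asymptotic expansion in $1/\kappa$, with $\delta=O(1/\kappa)$. The expansion of $\omega_n$ satisfies

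$${\rm Res}_{y=0}\,Z\,dX=n,\tag{8}$$

where $Z=iky+\cdots$ is the formal solution of $Z_X+Z^2+q=0$. Its coefficients are Laurent series in $y$.

To evaluate this Dunham-type condition [23], write $Z=iQ-Q_X/(2Q)$. Then $Q^2=q+Q^{1/2}(Q^{-1/2})_{XX}$, so that

$$Q=\sqrt q+\tfrac12q^{-1/4}(q^{-1/4})_{XX}+\cdots .$$

Since $Q=ky+\cdots$, the form $dQ/Q$ has residue one. Hence Eq. (8) reads ${\rm Res}\,Q\,dX=-i\nu$, with $\nu=n+\frac12$.

Regard $Q$ as a series in $1/k$ and $\delta$. Only odd powers of $k$ contribute to the residue. Indeed, the substitution $(k,v_1)\to(-k,-v_1)$ preserves $q$ and reverses $Q$, so the even powers are odd in $v_1$. This settles the scalar case, where $v_1=0$. In the Dirac case, let $W=k\sqrt{1-y^2}$. The map $\psi\mapsto\psi_X-W\psi$ reverses the sign of $v_1$ in the equation, and it changes $Z$ by $\partial_X\ln(Z-W)$. This has no residue, because the leading coefficient $iy-\sqrt{1-y^2}$ does not vanish at $y=0$. The residue is therefore even in $v_1$, which proves the claim.

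Integrating the second term of $Q$ by parts, we find

$${\rm Res}\,Q\,dX={\rm Res}\left\{kw\sqrt{y^2-\delta}-\frac1{8k}\left[\frac{y^2/w}{(y^2-\delta)^{5/2}}+\frac{wv_1^2}{(y^2-\delta)^{3/2}}+\frac{4wv_2}{(y^2-\delta)^{1/2}}\right]\right\}dy+O(k^{-3}).$$

Expanding in $\delta/y^2$ gives

$$\frac\delta2+\frac{[w]_2}8\delta^2+\frac{[w]_4}{16}\delta^3+\frac{c_0+c_1\delta}{8k^2}=\frac{i\nu}k+O(k^{-4}).\tag{9}$$

Here $[w]_2=1+\beta$ and $[w]_4=1+\beta+p_4$. For the Dirac field,

$$c_0=\alpha^2-\beta,\qquad c_1=\tfrac52[1/p]_4-\alpha^2+\beta .\tag{10}$$

For the scalar field, using $g(0)=2A_{ps}-\frac14$,

$$c_0=\alpha^2-\beta-1+\frac{8A_{ps}-1}{\mu^2},\qquad c_1=\tfrac52\left([1/p]_4-\alpha^2+\beta\right)+\frac{2[pg]_2}{\mu^2}.\tag{11}$$

### C. Analytic expressions for the QNMs

Setting $b_c\omega=\kappa(1-\eta)$, so that $\delta=2\eta-\eta^2$, turns Eq. (9) into

$$\eta+\tfrac12\beta\eta^2+\tfrac12p_4\eta^3+\frac{c_0+2c_1\eta}{8k^2}=\frac{i\nu}k+O(k^{-4}).$$

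Solving by iteration, we arrive at

$$\boxed{\,b_c\,\omega_n=\kappa-i\mu\nu+\frac{\mu^2}{8\kappa}\left(c_0-4\beta\nu^2\right)+\frac{i\mu^3\nu}{8\kappa^2}\left[4(\beta^2-p_4)\nu^2+2c_1-\beta c_0\right]+O(\kappa^{-3}).\,}\tag{12}$$

Every further coefficient likewise depends only on the Taylor series of $A$ at $r_{ps}$.

For the scale-dependent black hole, the only quantity not given in Eqs. (3)–(5) is $[pg]_2$. From

$$r\frac{dA}{dr}=\frac{2(1-v)(1-3z+2zv)}{3(1-z)(1-zv)^4}$$

and Lagrange inversion we get

$$[pg]_2=\left(2A_{ps}-\tfrac14\right)\beta-\frac{\rho}{1-z}\left[(1-9z+12z^2)e_1+4z(1-5z+5z^2)\right].\tag{13}$$

Equation (12) is thus explicit and exact in $\epsilon$. For example, the Dirac coefficient of $1/\kappa$ is

$$-\frac{A_{ps}}{144(1-4z)^2}\Big[7-58z+102z^2+230z^3-380z^4+12\nu^2\left(5-62z+258z^2-350z^3+140z^4\right)\Big].$$

The scalar coefficient exceeds it by $A_{ps}-(1-2z)/4$.

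### D. Discussion of results

At $\epsilon=0$ the scalar formula becomes

$$3\sqrt3M\omega_n=\kappa-i\nu+\frac{29-60\nu^2}{432\,\kappa}-\frac{i\nu\,(313+940\nu^2)}{15552\,\kappa^2}+O(\kappa^{-3}),$$

in agreement with Dolan and Ottewill [11]. The term of order $\nu^2/\kappa$ in $\omega_n$ is therefore $-5\nu^2/(108\sqrt3M\kappa)$. The expressions of Ref. [6] have $23$ in place of $5$, so they are not correct at the first order beyond the eikonal limit.

Table I compares Eq. (12), evaluated by direct substitution, with the sixth-order WKB values published in Ref. [6]. The relative differences are about $10^{-5}$ or less at $\epsilon=1$. The analytic formulas of Ref. [6] have reported errors of up to $0.3\%$ (scalar) and $1.5\%$ (Dirac) for $\epsilon\le0.5$.

**Table I.** Frequencies for $M=\epsilon=1$, where $z\simeq0.068802$.

| Mode | Eikonal | Eq. (12) | WKB [6] |
|---|---|---|---|
| Scalar, $\ell=6$, $n=0$ | $1.53582-0.10058i$ | $1.53707-0.10064i$ | $1.53707-0.10064i$ |
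| Scalar, $\ell=10$, $n=1$ | $2.48095-0.30174i$ | $2.47798-0.30203i$ | $2.47799-0.30203i$ |
| Dirac, $\xi=6$, $n=0$ | $1.41768-0.10058i$ | $1.41634-0.10059i$ | $1.41634-0.10059i$ |
| Dirac, $\xi=10$, $n=1$ | $2.36281-0.30174i$ | $2.35807-0.30200i$ | $2.35809-0.30200i$ |

## IV. SHADOWS

### A. Thin-disk modeling

We take an optically and geometrically thin disk filling $r>r_{in}\ge r_h$, seen from infinity at a known inclination $0\le\iota<\pi/2$. We write $y_{in}=y(r_{in})$.

A ray of impact parameter $b$ obeys $(du/d\phi)^2=b^{-2}-U$. We label it by $\delta=1-b_c^2/b^2$, which is the variable of Sec. III under the identification $b=\kappa/\omega$. Along the ray,

$$\mu\,d\phi=\frac{p\,|dy|}{\sqrt{y^2-\delta}},\qquad \lambda\,dt=\frac{\sqrt{1-\delta}\;p\,|dy|}{(1-y^2)\sqrt{y^2-\delta}} .\tag{14}$$

Traced backwards, a ray with $\delta<0$ falls into the black hole. A ray with $\delta>0$ has an ingoing leg, turns at $y=\sqrt\delta$, and has an outgoing leg.

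A ray traced from the screen azimuth $\varphi$ crosses the plane of the disk at the swept angles $\phi=\vartheta+j\pi$, $j=0,1,\dots$. Here $\vartheta\in(0,\pi)$ and $\cot\vartheta=\tan\iota\sin\varphi$. As $\varphi$ varies, these angles fill the set

$$\mathcal A=\bigcup_{j\ge0}\left[\left(j+\tfrac12\right)\pi-\iota,\ \left(j+\tfrac12\right)\pi+\iota\right].$$

By the *image* we mean the set of triples $(b,\phi,s)$, with $\phi\in\mathcal A$, such that the ray $b$ meets the emitting circle $s$ after sweeping the angle $\phi$. The label $s$ is an unknown smooth radial coordinate on the disk.

The image thus consists of the transfer functions [24] up to a relabeling of the radius. It records which points of the different rings come from the same circle, but not the size of that circle or its emissivity. For the monochromatic disk of Ref. [6], the observed frequency is such a label.

### B. Photon rings at second order

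Fix a circle with $y\ne0$, and let $\delta_j$ locate its $j$-th image along the diameter $\vartheta=\pi/2$. The swept angle is continuous in $\delta$ and becomes large only as $\delta\to0$. High-order images therefore exist and satisfy $\delta_j\to0$. They lie on the outgoing leg of a ray with $\delta>0$ if $y>0$, and on a ray with $\delta<0$ if $y<0$.

In both cases Eq. (14) gives $\mu\phi=J_+(1)+J_{{\rm sgn}\,y}(|y|)$, where

$$J_\pm(Y)=\int_{\sqrt{\delta_+}}^Y\frac{p(\pm t)\,dt}{\sqrt{t^2-\delta}},\qquad\delta_\pm=\max(\pm\delta,0).$$

The terms $1$, $t$ and $t^2$ of $p$ have, respectively, the integrals

$$L=\ln\!\big(Y+\sqrt{Y^2-\delta}\big)-\tfrac12\ln|\delta|,\qquad \sqrt{Y^2-\delta}-\sqrt{\delta_-},\qquad \tfrac12Y\sqrt{Y^2-\delta}+\tfrac12\delta L .$$

The term $\sqrt{\delta_-}$ is present only for $y<0$, and it then cancels between $J_+$ and $J_-$.

The rest of $p$ is $O(t^3)$ near zero. For $t>2\sqrt{|\delta|}$ we use $t^3/\sqrt{t^2-\delta}=t^2+\delta/2+O(\delta^2/t^2)$, while the range $t<2\sqrt{|\delta|}$ contributes $O(|\delta|^{3/2})$. This part of the integral is therefore affine in $\delta$, up to $O(|\delta|^{3/2})$. Altogether,

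$$\mu\phi=-\left(1+\tfrac12\beta\delta\right)\ln|\delta|+R_0(y)+R_1(y)\,\delta+O(|\delta|^{3/2}).\tag{15}$$

The asymmetry $\alpha$ has dropped out of the singular terms. Subtracting Eq. (15) for two circles on the same side of the photon sphere, and expanding the integrand of Eq. (14) between them, we find

$$\frac{dR_0}{dy}=\frac py,\qquad\frac{dR_1}{dy}=\frac p{2y^3}.\tag{16}$$

Setting $\phi=(j+\frac12)\pi$ in Eq. (15) gives the ring law

$$\left(j+\tfrac12\right)\gamma+\ln|\delta_j|=R_0-\tfrac12\beta\,\delta_j\ln|\delta_j|+R_1\delta_j+O(|\delta_j|^{3/2}).\tag{17}$$

The radii $b_j$ of the rings of a single circle determine, by successive limits, $b_c$, $\gamma$, $R_0$, $\beta$ and $R_1$. In particular, subtracting consecutive orders gives

$$\beta=\frac2{1-e^{-\gamma}}\lim_{j\to\infty}\frac{e^\gamma\delta_{j+1}-\delta_j}{\delta_j^2\ln|\delta_j|}.\tag{18}$$

Like $b_c$ and $\gamma$, the number $\beta$ does not depend on the emitting circle. For Schwarzschild, Eq. (5) gives $\beta=5/18$, which matches the deflection series of Ref. [17].

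The functions $R_0(s)$ and $R_1(s)$ carry more information. By Eq. (16),

$$y^2=\frac{dR_0/ds}{2\,dR_1/ds},\qquad p=y\,\frac{dR_0}{dy},\tag{19}$$

and $y$ has the sign of $\delta_j$. These formulas do not depend on the choice of label. Together with Eq. (2), they recover the metric on the whole range $r>r_{in}$ from the image.

## V. QUASI-NORMAL MODES–SHADOWS CORRESPONDENCE

### A. The correspondence beyond the eikonal limit

Equation (12) shows that, for both fields,

$${\rm Re}(\omega_0-\omega_n)=\frac{\gamma^2\beta}{2\pi^2b_c}\,\frac{n(n+1)}\kappa+O(\kappa^{-3}).\tag{20}$$

For the Dirac field it also gives

$$\lim_{\kappa\to\infty}\kappa\left(b_c\,{\rm Re}\,\omega_n-\kappa\right)=\frac{\gamma^2}{8\pi^2}\left[\alpha^2-\beta(4\nu^2+1)\right]\ \ge\ -\frac{\gamma^2\beta}{8\pi^2}(4\nu^2+1).\tag{21}$$

The right sides of Eqs. (20) and (21) are read from the ring radii of any one emitting circle. Equation (20) supplies the real splitting that was missing in Ref. [9].

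Whether the image also gives $\alpha$ depends on the angle swept by the critical ray over the radial range of the disk,

$$\Theta=\int_{r_{in}}^\infty\frac{dr}{r^2\sqrt{b_c^{-2}-U}}=\frac1\mu\int_{y_{in}}^1\frac{p\,dy}y .$$

We set $\Theta=\infty$ if $r_{in}\le r_{ps}$. By Eq. (19), $\Theta$ is itself determined by the image.

Our main result is the following alternative, valid for every admissible metric.

**i) If $\Theta+2\iota\ge\pi$,** every admissible metric with the same image has the same function $A$ on $r\ge r_{ps}$. For each overtone, its scalar and Dirac frequencies then have the same expansion to all orders in $1/\kappa$. If the disk reaches the horizon, the two spectra coincide exactly, for all multipoles and overtones.

**ii) If $\Theta+2\iota<\pi$,** then for every real number $\tilde\alpha$ there is an admissible metric $\tilde A$ with asymmetry $\tilde\alpha$ and the same $r_{ps}$, $b_c$, $\gamma$ and $\beta$. It has exactly the same transfer functions, redshifts and travel times for the disk. It agrees with $A$ outside an arbitrarily thin shell around $r_{ps}$, and it is arbitrarily close to $A$ in the $C^2$ norm. For both fields,

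$$\tilde\omega_n-\omega_n=\frac{\gamma^2(\tilde\alpha^2-\alpha^2)}{8\pi^2b_c\,\kappa}+O(\kappa^{-2}).\tag{22}$$

In case ii), the values of the limit (21) that are compatible with the image fill exactly the half-line allowed by that inequality. The bound therefore cannot be improved.

For a face-on disk with $r_{in}>r_{ps}$, Eqs. (16) and (17) show that each high-order ring occupies an interval of $\ln\delta$ whose length tends to $\mu\Theta$. Consecutive rings are displaced by $\mu\pi$ in the same limit. Thus $\Theta\ge\pi$ says that the rings overlap, or touch in the limit.

### B. Overlapping rings

We prove statement i). By Eq. (19), the image gives $p$ on $(y_{in},1)$. If $y_{in}\le0$, Eq. (2) then gives $A$ on $r\ge r_{ps}$. If $y_{in}=-1$, it gives the whole exterior, and hence the exact spectrum.

Suppose now that $y_{in}>0$, and fix $0<\delta<y_{in}^2$. Define

$$\Theta(\delta)=\frac1\mu\int_{y_{in}}^1\frac{p\,dy}{\sqrt{y^2-\delta}},\qquad\Phi(\delta)=\frac2\mu\int_{\sqrt\delta}^1\frac{p\,dy}{\sqrt{y^2-\delta}} .$$

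The first function is already known. The ingoing leg has $r>r_{in}$ for $\phi<\Theta(\delta)$, and the outgoing leg has $r>r_{in}$ for $\phi$ in the interval

$$I(\delta)=\big(\Phi(\delta)-\Theta(\delta),\ \Phi(\delta)\big).$$

Its length is $\Theta(\delta)>\Theta\ge\pi-2\iota$. The gaps of $\mathcal A$ have length at most $\pi-2\iota$, so $I(\delta)$ meets $\mathcal A$.

The image therefore contains a triple $(b,\phi,s)$ on the outgoing leg of this ray, and we recognize it by $\phi>\Theta(\delta)$. It yields

$$\Phi(\delta)=\phi+\frac1\mu\int_{y(s)}^1\frac{p\,dy}{\sqrt{y^2-\delta}} .$$

Consequently, for all $0<\delta<y_{in}^2$ we know

$$K(\delta)\equiv\int_{\sqrt\delta}^{y_{in}}\frac{p\,dy}{\sqrt{y^2-\delta}}=\mu\left[\tfrac12\Phi(\delta)-\Theta(\delta)\right].$$

Abel inversion gives the missing part of the profile:

$$\int_y^{y_{in}}p\,dy'=\frac1\pi\int_{y^2}^{y_{in}^2}\frac{K(\delta)\,d\delta}{\sqrt{\delta-y^2}},\qquad 0<y<y_{in}.$$

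Every step uses only the image, so any admissible metric with this image has the same $A$ on $r\ge r_{ps}$. By smoothness it has the same Taylor series at $r_{ps}$. Section III then shows that the two expansions agree to all orders. ∎

### C. Separated rings

We prove statement ii). The idea is to change the deflection only for rays whose outgoing leg misses the disk.

*Rays that miss the disk.* The derivation of Eq. (15) also applies to $y=1$, and gives $\mu\Phi(\delta)=-\ln\delta+R_0(1)+o(1)$. Moreover, $\Theta(\delta)\to\Theta$ as $\delta\to0$.

Put $\delta=\tau\sigma$, where $\tau=e^{-N\gamma}$ and $N$ is a large integer. Modulo $\pi$, the interval $I(\delta)$ then converges to an interval of length $\Theta$ with right endpoint $[R_0(1)-\ln\sigma]/\mu$. The convergence is uniform for $\sigma$ in compact subsets of $(0,\infty)$.

Since $\Theta<\pi-2\iota$, this interval fits strictly inside a gap of $\mathcal A$ for suitable $\sigma$. Hence there are $0<\sigma_1<\sigma_2$ and $d_0>0$ such that, for all large $N$,

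$${\rm dist}\big(I(\delta),\mathcal A\big)\ge d_0\qquad\text{for }\ \tau\sigma_1\le\delta\le\tau\sigma_2 .\tag{23}$$

*The deformation.* Let $H$ be a smooth function supported in $(\tau\sigma_1,\tau\sigma_2)$, and set

$$\tilde p(y)=p(y)+yf(y^2),\qquad f(t)=-\frac2\pi\int_t^\infty\frac{H'(\delta)\,d\delta}{\sqrt{\delta-t}} .\tag{24}$$

The function $f$ is smooth and vanishes for $t\ge\tau\sigma_2$. Exchanging the order of integration, and integrating by parts where needed, gives

$$\int_{\sqrt\delta}^1\frac{yf(y^2)\,dy}{\sqrt{y^2-\delta}}=H(\delta),\qquad f(0)=-\frac1\pi\int\frac{H\,d\delta}{\delta^{3/2}},\qquad\int_0^1yf(y^2)\,dy=\frac1\pi\int\frac{H\,d\delta}{\delta^{1/2}} .\tag{25}$$

For travel times we use the identity

$$\int_\delta^{\delta'}\frac{dt}{(1-t)\sqrt{(t-\delta)(\delta'-t)}}=\frac\pi{\sqrt{(1-\delta)(1-\delta')}} .$$

With Eq. (14), it shows that for $0<\delta\le\tau\sigma_1$ the time spent on the two legs changes by $\lambda^{-1}\int H(\delta')(1-\delta')^{-3/2}d\delta'$.

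We now choose $H(\delta)=\sqrt\tau\,B(\delta/\tau)$, with $B$ subject to

$$\int\frac{B\,d\sigma}{\sigma^{3/2}}=\pi(\alpha-\tilde\alpha),\qquad\int\frac{B\,d\sigma}{\sigma^{1/2}}=0,\qquad\int\frac{B\,d\sigma}{(1-\tau\sigma)^{3/2}}=0 .\tag{26}$$

The weights $\sigma^{-3/2}$, $\sigma^{-1/2}$ and $1$ are linearly independent on $(\sigma_1,\sigma_2)$. We can thus fix three bump functions there on which the system (26) is invertible at $\tau=0$, and hence for small $\tau$. The solution $B$ and all its derivatives stay bounded as $\tau\to0$.

It follows that $f(t)$ is a function of $t/\tau$ with uniformly bounded derivatives. Therefore $\tilde p-p=O(\sqrt\tau)$, and $\tilde p>0$ for small $\tau$.

*The new metric.* Define $\tilde A$ by Eq. (2), with $\tilde p$ in place of $p$ and the same $\Omega$ and $\mu$. Because $yf(y^2)$ is odd, the relation between $r$ and $y$ is unchanged for $y^2\ge\tau\sigma_2$. So $\tilde A=A$ outside this shell, which for small $\tau$ is disjoint from the disk and the horizon.

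The new potential is $\Omega^2(1-y^2)$, with $y$ a smooth increasing function of $r$, so $\tilde A$ is admissible. Since $\tilde p(0)=1$, its Lyapunov exponent is unchanged and its profile is $\tilde p$. The first condition in Eq. (26) gives $[\tilde p]_1=\tilde\alpha$, and the second keeps $r_{ps}$ fixed. Also $[\tilde p]_2=\beta$. Equation (22) now follows from Eq. (12).

Let $y(u)$ and $\tilde y(u)$ be the old and new coordinates. For $m\le2$, the $m$-th derivative of their difference is $O(\tau^{1-m/2})$, and both are $O(\sqrt\tau)$ on the shell. Hence $\tilde U-U=\Omega^2(y-\tilde y)(y+\tilde y)$ is $O(\sqrt\tau)$ in $C^2$.

*The image.* There are four kinds of rays.

i) Rays with $\delta\le0$ can meet the disk only before they enter the shell.

ii) Rays with $\delta\ge\tau\sigma_2$ never enter the shell.

iii) For $0<\delta\le\tau\sigma_1$, Eq. (25) shows that the total angle changes by $2H(\delta)/\mu=0$. The travel time is unchanged by the third condition in Eq. (26). Outside the shell, the ray is the same as before.

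iv) For $\tau\sigma_1<\delta<\tau\sigma_2$, the ingoing leg is unchanged on $r>r_{in}$, and the outgoing leg is rotated by $2H/\mu=O(\sqrt\tau)$. By Eq. (23), for small $\tau$ the outgoing leg misses the disk in both metrics, at every screen azimuth.

Every ray thus meets the disk at the same points, in the same directions and at the same times in the two geometries. The metrics agree on the disk and at the observer. The redshifts and observed intensities therefore agree too, for any emission profile and any motion of the emitters. ∎

### D. Examples

For Schwarzschild, the critical ray is

$$\frac Mr=-\frac16+\frac12\tanh^2\frac{\phi+\phi_0}2,\qquad e^{\phi_0}=2+\sqrt3 .$$

A face-on disk falls under case i) exactly when its inner edge lies at or below the radius reached at $\phi=\pi$, which is about $3.22M$. A disk ending at $r_{in}=6M$ has $\Theta=\ln[(5+2\sqrt6)/(2+\sqrt3)]\simeq0.975$. It falls under case i) only for inclinations above about $62^\circ$.

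For the scale-dependent black hole, $A\le1$ implies $\Theta\le\arcsin(b_c/r_{in})$ whenever $r_{in}\ge b_c$. Any such disk seen at less than $45^\circ$ falls under case ii), for every $\epsilon$.

Equation (20) holds in both cases, and it provides a new cross-test. At $M=\epsilon=1$, the rings have $\beta\simeq0.2294$ by Eq. (5). The scalar frequencies tabulated in Ref. [6] for $\ell=10$ have ${\rm Re}(\omega_0-\omega_1)=0.00373$, from which Eq. (20) returns $\beta\simeq0.229$.

## VI. DISCUSSION AND CONCLUSION

We have extended the QNM–shadow correspondence beyond the eikonal limit and determined where it stops. The photon ring radii always give the leading overtone splitting and a lower bound on the first Dirac correction. The image gives the entire large-multipole expansion if and only if $\Theta+2\iota\ge\pi$. Otherwise, ringdown measures an asymmetry of the barrier that the image of the disk leaves completely free. For the scale-dependent black hole, we have also replaced the truncated formulas of Ref. [6] by corrected expressions that are exact in $\epsilon$.

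These results concern test fields on non-rotating metrics with $g_{tt}g_{rr}=-1$. The expansions hold at fixed overtone number, and we have not computed the constants in their remainders. The image is idealized: it has a sharp inner edge and resolves rings of all orders. Case i) is therefore a uniqueness statement, and we make no claim about its stability under noise.

The metrics of case ii) are smooth but not analytic. This is unavoidable when $A$ is analytic, since Eq. (19) already fixes an analytic metric from its values on the disk. The multipole number at which Eq. (22) becomes accurate also depends on the thickness of the shell. Extending the criterion to rotating black holes and to gravitational perturbations remains open.

## APPENDIX A: COMPUTATION OF QUASI-NORMAL MODES

We prove the statement of Sec. III B. Results of this type appear in Refs. [14,15]. We give a direct argument, based on the ansatz of Ref. [11], that covers the lower-order potentials and non-analytic metrics.

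Put $h=1/\kappa$ and $\omega^2=\kappa^2\Omega^2+\kappa\zeta$, with $\zeta$ in a fixed bounded disk. Primes now denote $\partial_x$. Equation (6) reads $\psi''+\mathsf q\psi=0$, where

$$\mathsf q=h^{-2}S'^2+h^{-1}(\zeta-V_1)-V_2,\qquad S'=\Omega y,\qquad S''(0)=\Omega\lambda,\qquad V_1(0)=0 .$$

We use the two contours that follow the real axis from $0$ to $\pm x_0$ and continue along the rays $\pm(x_0+te^{i\theta})$, $t\ge0$. For small $\theta>0$ and large $x_0\geq1$, the real part of $iS$ decreases along both rays at a rate bounded away from zero. Let $\psi_\pm$ be the solutions that decay along them. The QNMs are the zeros of their Wronskian.

**1. Outer solutions.** The equation $Z'+Z^2+\mathsf q=0$ has a unique formal solution $Z=iS'/h+\sum_{j\ge0}h^jZ_j$. Its coefficients obey

$$2iS'Z_0=V_1-\zeta-iS'',\qquad 2iS'Z_{j+1}=-Z_j'-\sum_{m=0}^jZ_mZ_{j-m}+\delta_{j0}V_2 .$$

By induction, $x^{2j+1}Z_j$ is smooth near zero, and $Z_j=O(d^{-2j-1})$ on the contours, where $d=\min(|x|,1)$.

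Let $Z^N$ be the sum through $j=N$. For $d\ge\sqrt h$, its residual $\mathcal R=(Z^N)'+(Z^N)^2+\mathsf q$ is $O(h^Nd^{-2N-2})$. For $\bar x$ further out than $x$ on the same contour,

$$\Big|\exp\Big(2\int_x^{\bar x}Z^N\Big)\Big|\le C_N\left(\frac{d(\bar x)}{d(x)}\right)^{C_*}e^{-c\Lambda/h}.$$

Here $c>0$, and $\Lambda$ is the length of the portion of the ray between the two points. The exponent $C_*$ comes from $Z_0$ alone, so it is independent of $N$.

The function $Z^N+\varrho$ solves the Riccati equation if

$$\varrho(x)=\int_x^{\infty}\exp\Big(2\int_x^{\bar x}Z^N\Big)\,(\mathcal R+\varrho^2)(\bar x)\,d\bar x ,$$

the integral running outwards along the contour. Take $N\ge1$ with $2N+1>C_*$, and restrict to $|x|\ge R\sqrt h$. The term $\mathcal R$ contributes $O(h^Nd^{-2N-1})$. On a ball of this size, the quadratic term has Lipschitz constant $O(R^{-2N})$. For large $R$ the map is therefore a contraction.

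The resulting solution is holomorphic in $\zeta$, and $\exp\int(Z^N+\varrho)$ decays along the ray. Thus

$$\psi_\pm'/\psi_\pm=Z^N+O(h^Nd^{-2N-1}),\qquad|x|\ge R\sqrt h .\tag{A1}$$

**2. Counting the modes.** Fix one such pair $N,R$, normalize $\psi_\pm(\pm R\sqrt h)=1$, and put $x=\sqrt h\,t$. The equation converges locally uniformly to

$$\psi_{tt}+(\Omega^2\lambda^2t^2+\zeta)\psi=0 .$$

By Eq. (A1), the Cauchy data at $t=\pm R$ are bounded, so subsequences converge. The logarithmic derivative of any limit agrees with the formal Riccati series of this equation up to $O(|t|^{-2N-1})$ as $t\to\pm\infty$.

By its standard asymptotic expansion [25], the parabolic cylinder function $D_m(\pm c_*t)$ has the same property, where

$$c_*=e^{-i\pi/4}\sqrt{2\Omega\lambda},\qquad \zeta=-2i\Omega\lambda\left(m+\tfrac12\right).$$

Two solutions with this property have Wronskian $O(|t|^{C_*-2N-1})$, which tends to zero. They are therefore proportional, and $\psi_\pm\to D_m(\pm c_*t)/D_m(c_*R)$.

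The Wronskian of $D_m(z)$ and $D_m(-z)$ is $\sqrt{2\pi}/\Gamma(-m)$ [25]. So the Wronskian $\mathcal W_h(\zeta)$ of $\psi_\pm$ in the variable $t$ converges, locally uniformly, to a nonvanishing multiple of $1/\Gamma(-m)$. By Hurwitz's theorem, it has one simple zero near each point $\zeta_0=-2i\Omega\lambda(n+\frac12)$ of the disk, and no others. Since $b_c\omega-\kappa=b_c^2\zeta/2+O(h)$, this is the stated count.

**3. The expansion.** Insert $\psi=e^{iS/h}\sum h^ja_j$ and $\zeta=\sum h^j\zeta_j$. With $T=2iS'\partial_x+iS''+\zeta_0-V_1$, we obtain

$$Ta_0=0,\qquad Ta_j=-a_{j-1}''+V_2a_{j-1}-\sum_{m=1}^j\zeta_ma_{j-m}.$$

The first equation has a solution equal to $x^n$ times a smooth nonvanishing function. Next, $Ta_j=2iS'a_0\,(a_j/a_0)'$, so $(a_j/a_0)'$ must be $x^{-n-1}$ times a known smooth function. Exactly one value of $\zeta_j$ removes its residue, and with this value $a_j$ is smooth.

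Let $\psi^N$ and $\zeta^N$ be the truncations at order $N$. For $\zeta=\zeta^N$, the function $\psi^N$ solves the equation on $[-1,1]$ up to $O(h^N)$. By uniqueness of the formal Riccati solution and Eq. (A1), its logarithmic derivative at $x=\pm1$ equals that of $\psi_\pm$ up to $O(h^N)$.

For any exact solution, the energy $E=|h\psi'|^2+(S'^2+h)|\psi|^2$ satisfies

$$|E'|\le \frac{CE}{\sqrt{x^2+h}} .$$

By Gronwall's inequality, propagation across $[-1,1]$ costs at most a fixed power of $h$. Duhamel's formula then provides constants $\chi_\pm$ with $|\chi_\pm|\ge h^{C_1}$ and

$$\chi_\pm\psi_\pm=\psi^N+O(h^{N-C_1})\quad\text{in }C^1[-1,1],$$

where $C_1$ is independent of $N$.

It follows that $\mathcal W_h(\zeta^N)=O(h^{N-C_2})$, with $C_2$ also independent of $N$. The limiting zero is simple, so the true zero differs from $\zeta^N$ by $O(h^{N-C_2})$. As $N$ is arbitrary, the formal series is the asymptotic expansion of the QNM.

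Finally, $Z=iS'/h+(\ln\sum h^ja_j)'$. The term $a_0'/a_0$ has residue $n$. All higher terms are derivatives of Laurent series and have no residue. This proves Eq. (8). ∎
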